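# A SIMPLER PROOF OF LACKENBY'S THEOREM ON THE HEEGAARD GENUS OF REGULAR COVERS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The Heegaard genus of a finite cover of a closed 3-manifold grows at most linearly with the degree. Lackenby conjectured in [15] that, for a hyperbolic manifold, sublinear growth forces a virtual fibration, and that it never occurs for strongly irreducible splittings. In [14] he proved versions of both conjectures for regular covers, with a fractional power of the degree in place of the degree. We give a proof of his theorem that needs much less machinery.

For a closed orientable 3-manifold $N$, write $\chi_-^h(N)$ for the least value of $-\chi(F)$ over all Heegaard surfaces $F$. Write $\chi_-^{sh}(N)$ for the least value over the strongly irreducible ones, taken to be infinite if there are none.

**Theorem 1** (Lackenby [14]). *Suppose that $M$ is a closed orientable Riemannian 3-manifold of negative curvature, and that $M_i\to M$ are regular covers of finite degrees $d_i$.*

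1. *When $\chi_-^h(M_i)=o(d_i^{1/2})$, all but finitely many $M_i$ have positive first Betti number.*
2. *The ratios $\chi_-^{sh}(M_i)/d_i^{1/2}$ have a positive lower bound.*
3. *When $\chi_-^h(M_i)=o(d_i^{1/4})$, all but finitely many $M_i$ fibre over the circle.*

The proof in [14] realises the surfaces of a generalised Heegaard splitting as minimal surfaces. This uses least area surfaces, bumpy metrics and the isotopy theorem announced by Pitts and Rubinstein, whose complete proof came much later (see [13]). It also uses Brooks' comparison of the Cheeger constants of manifolds and graphs, and a construction of cocycles from [15]. Renard [17] adapted the argument to circular decompositions, with the same minimal surface input. Maher [16] removed the regularity hypothesis, under a much stronger restriction on the splittings.

We use none of the tools just listed. Two other inputs of [14] remain, in reduced roles. The basic min-max theorem for closed manifolds is applied once, to bound the area of a single Heegaard surface. Generalised Heegaard splittings appear only in part (3), and only topologically. Everything else that we quote is classical geometry or cut-and-paste topology, and no result of [14] or [15] is assumed. We prove the theorem in the following form.

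**Theorem 2.** *For $M$ as above, there is a constant $C$ such that the following holds whenever $N\to M$ is a regular cover of degree $d$ and $F$ is a Heegaard surface for $N$ of genus $g$.*

1. *If $d\ge Cg^2$, then $b_1(N)>0$.*
2. *If $d\ge Cg^2$, then $F$ is not strongly irreducible.*
3. *If $d\ge Cg^4$, then $N$ fibres over the circle.*

Theorem 1 follows at once, because negative curvature forces $g\ge2$, and so $g\le-\chi(F)$.

The proof is organised around the diameter of $N$, which is at least of order $d/g$. Some distance sphere in $N$ is therefore small, and a comparison of volumes shows that one of its components is non-separating. This gives (1). Translates of that component can be found on both sides of $F$, apart from some discs, which gives (2). For (3), we compress the component. If the result is not a fibre, then distant translates of it have no simple closed curve in common, even up to homotopy. But $N$ has room for only $6g^2$ such surfaces.

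Several ideas are borrowed. The volume-bisecting surface, the use of translates and the quadratic bound on the size of a generalised splitting are Lackenby's. The path count in Proposition 11 is the usual one for vertex-transitive graphs [1]. The volume comparison there is a finite version of Hopf's argument on ends [11]; see [3] and [8] for related results on graphs. Lemma 8 is a form of the bounded diameter lemma of Thurston and Bonahon [4], and Maher [16] straightens and truncates surfaces in a similar way. Lemma 12 is modelled on the covering theorem of Thurston and Canary [5]. For cyclic covers, DeBlois, Friedl and Vidussi [7] showed that the absence of long annuli forces large rank. A count related to Corollary 7 appears in [9].

## 2. Background material

We scale the metric on $M$ so that its curvature is at most $-1$. Throughout, $p\colon N\to M$ is a regular cover of degree $d$, with the lifted metric and with covering group $G$. Thus $N$ is aspherical and irreducible, and contains no incompressible torus. Incompressible surfaces are closed and orientable, with no sphere components. The constants implied by $O(\cdot)$ depend only on $M$.

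### Heegaard surfaces of small area

A Heegaard surface $F$ determines a sweepout $\{\Sigma_t\}$ by parallel copies of $F$, running from a spine of one handlebody to a spine of the other. Its *width* is the infimum of $\sup_t \operatorname{Area}(\phi_t\Sigma_t)$ over all smooth families $\phi_t$ of diffeomorphisms isotopic to the identity. The following is the min-max theorem of Simon and Smith [6], with Ketover's genus bound [12, Theorems 1.1 and 1.2].

**Theorem 3.** *The width of a genus $g$ Heegaard surface in a closed orientable Riemannian 3-manifold equals $\sum n_j\operatorname{Area}(Z_j)$, for some closed connected embedded minimal surfaces $Z_j$ and positive integers $n_j$ with*
$$\sum_{Z_j\ \mathrm{orientable}} n_j\,g(Z_j)+\frac12\sum_{Z_j\ \mathrm{non\text{-}orientable}} n_j\,(g(Z_j)-1)\le g.$$
*Here the genus of a non-orientable surface is its number of cross-caps.*

**Corollary 4.** *A genus $g$ Heegaard surface in $N$ can be isotoped to have area at most $13g$ and to bound two handlebodies of equal volume.*

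*Proof.* The genus bound gives $-\sum n_j\chi(Z_j)\le 2g$. A minimal surface in $N$ has curvature at most $-1$, so the width is at most $4\pi g<13g$ by Gauss–Bonnet. Take a sweepout whose surfaces all have area below $13g$. The volume on one side varies continuously from zero to the volume of $N$. $\square$

### Strongly irreducible splittings

A Heegaard surface is *strongly irreducible* if the boundary of every compressing disc on one side meets the boundary of every compressing disc on the other. We need Scharlemann's no nesting lemma [18, Lemma 2.2].

**Theorem 5.** *If a simple closed curve in a strongly irreducible Heegaard surface $F$ bounds a disc in $N$ transverse to $F$, then it bounds a disc in one of the two handlebodies.*

The next statement is the untelescoping theorem of Scharlemann and Thompson [19]. Its last sentence comes from a lemma of Schultens [20, Lemma 6]. Both are recalled in the preliminary section of [21].

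**Theorem 6.** *Let $N$ have Heegaard genus $g$. There are disjoint closed surfaces $F_1,\dots,F_{2m-1}$ in $N$, without sphere components, with the following properties, where $F_0=F_{2m}=\emptyset$.*

1. *They cut $N$ into regions, one between each consecutive pair. Each region is a union of compression bodies, not all products, whose positive boundary is the odd-numbered surface.*
2. *The even-numbered surfaces are incompressible, and the odd-numbered ones are strongly irreducible in the pieces between them.*
3. *Each $|\chi(F_j)|$ is at most $2g-2$, and $\sum_{j=1}^m\big(\chi(F_{2j-2})-\chi(F_{2j-1})\big)=2g-2$.*

*Any incompressible surface in $N$, connected or not, can be isotoped to meet $\bigcup F_j$ only in curves that are essential in both.*

Say that two incompressible surfaces *share a curve* if an essential simple closed curve in one is freely homotopic in $N$ to an essential simple closed curve in the other.

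**Corollary 7.** *Let $N$ have Heegaard genus $g$, and let $S_1,\dots,S_n$ be connected incompressible surfaces in $N$, no two of which share a curve. Then $n<6g^2$.*

*Proof.* Put $\overline F=\bigcup F_j$. As $N$ has no incompressible torus and $g\geq 2$, every component of $\overline F$ has genus at least two. Each term of the sum in Theorem 6 is therefore at least two, and so $m<g$. Each $F_j$ contains at most $3g-3$ disjoint non-parallel essential curves. Hence $\overline F$ contains fewer than $6g^2$.

Isotope each $S_i$ in turn to meet its predecessors in as few curves as possible. By the innermost disc argument, any remaining curve would be essential in both surfaces, and so shared. Thus the $S_i$ are now disjoint. Isotope their union to meet $\overline F$ in essential curves.

If $S_i$ meets $\overline F$, let $\gamma_i$ be a curve of intersection. Otherwise $S_i$ lies in a compression body, and so is parallel to a component of $\overline F$. No other $S_l$ meets or is parallel to that component, and we let $\gamma_i$ be any essential simple closed curve in it. The $n$ curves $\gamma_i$ are disjoint and essential in $\overline F$, and no two are parallel. $\square$

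### Incompressible surfaces

For a connected incompressible surface $S$ in $N$, let $R(S)\subset N$ be the union of the closed geodesics that are freely homotopic to essential simple closed curves in $S$. If $S$ and $S'$ share a curve, then $R(S)$ meets $R(S')$.

**Lemma 8.** *If $S$ has genus $b$ and $x\in R(S)$, then $S$ can be homotoped to lie within distance $O(b)$ of $x$.*

*Proof.* Let $\gamma\subset S$ be a simple closed curve whose geodesic contains $x$. Triangulate $S$ with one vertex $v$ and $4b-2$ triangles, so that $\gamma$ is an edge. Homotope the inclusion to a map $f$ sending $v$ to $x$, $\gamma$ to its closed geodesic, each other edge to a geodesic loop, and each triangle to the geodesic cone from a corner to the opposite side. Such a cone is ruled, and so has area at most $\pi$ (see [2]). Hence $f$ has area $O(b)$.

Fix a positive $\epsilon\le1$ below the injectivity radius of $M$. Let $\rho$ be a smooth 2-Lipschitz function on $N$ that differs from the distance to $x$ by at most $1$. By the coarea formula, there is an $r$ with $3\le r=O(b)$ such that $(\rho f)^{-1}(r)$ consists of disjoint simple closed curves whose images have total length less than $\epsilon$. These curves are null-homotopic in $N$, and so bound discs in $S$. Removing the maximal such discs leaves a connected surface $S_0$ on which $\rho f\neq r$.

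We claim that $v\in S_0$. Otherwise, since $\gamma$ is essential, some arc of $\gamma$ through $v$ is properly embedded in one of the discs. Its image is a geodesic of length at least $2(r-1)$ that is homotopic, relative to its ends, to a path of length less than $\epsilon$. This is impossible in negative curvature.

So $\rho f<r$ on $S_0$. Redefine $f$ on each maximal disc to have image in an $\epsilon$-ball. As $\pi_2N=0$, this does not change the homotopy class of $f$. $\square$

We will recognise a fibre using the finite index theorem [10, Theorem 10.5].

**Theorem 9.** *Let $S$ be an incompressible boundary component of a compact connected orientable irreducible 3-manifold $W$. If $\pi_1S$ has finite index in $\pi_1W$, then $W$ is either $S\times I$ or a twisted $I$-bundle with boundary $S$.*

## 3. The proof of the main theorem

Fix a one-vertex triangulation of $M$, with vertex $v$, and lift it to $N$. Let $X$ be the 1-skeleton in $N$. The group $G$ acts simply transitively on the $d$ vertices of $X$, and freely on its $O(d)$ edges. Let $F$ be a Heegaard surface of genus $g$, bounding handlebodies $H$ and $H'$. We assume from now on that $d\ge Cg^2$, where $C$ is sufficiently large in terms of $M$.

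**Lemma 10.** *After an isotopy, $F$ is transverse to the triangulation and meets $X$ in $k=O(g)$ points, and each of $H$ and $H'$ contains at least $d/3$ vertices.*

*Proof.* Place $F$ as in Corollary 4. For $y\in M$, let $u(y)$ be the number of points of $p^{-1}(y)$ in $H$. The function $u$ has mean $d/2$, and its total variation is at most the area of $F$. So the Poincaré inequality on $M$ gives
$$\int_M|u-d/2|=O(g).$$

We now use the standard device of averaging over perturbations of the triangulation. Take a framing $V_1,V_2,V_3$ of $M$, and put $\psi_s(y)=\exp_y(\sum s_jV_j)$. For $s$ in a small closed ball $B$ about $0\in\mathbb R^3$, each $\psi_s$ is a diffeomorphism isotopic to the identity. Moreover, $(s,y)\mapsto(\psi_s(y),y)$ embeds $B\times M$ in $M\times M$.

For an edge $e$ of $M$, the pairs $(s,y)\in B\times e$ with $\psi_s(y)\in p(F)$ are carried by this embedding into $p(F)\times e$. They therefore have 3-dimensional volume $O(g)$, counted with multiplicity. Projecting to $B$, we see that $\psi_s(e)$ meets $p(F)$ in $O(g)$ points on average. By the displayed inequality, the average of $|u(\psi_s(v))-d/2|$ is also $O(g)$.

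Choose a generic $s$ for which the sum of these finitely many quantities is $O(g)$, and move $F$ by the lifted isotopy from the identity to $\psi_s^{-1}$. Then $F$ meets $X$ in $O(g)$ points, and each handlebody contains at least $d/2-O(g)\ge d/3$ vertices. $\square$

We keep $F$ in this position. Note that any edge of $X$ has at most $k$ translates that meet $F$. Let $D$ be the greatest distance in the graph $X$ between two vertices.

**Proposition 11.** *We have $D\ge d/(3k)$. Moreover, $N$ contains a closed connected orientable non-separating surface $S$ that has genus $O(g)$ and meets $O(g)$ tetrahedra.*

*Proof.* Choose a shortest edge path from a base vertex to each vertex. The $d^2$ translates of these paths join all ordered pairs of vertices, so at least $4d^2/9$ of them meet $F$. But each of the $d$ chosen paths has at most $Dk$ translates that meet $F$. Hence $D\ge 4d/(9k)\geq d/(3k)$.

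Take vertices $x$ and $y$ at distance $D$. Let $E_r$ be the set of edges whose ends are at distances $r$ and $r+1$ from $x$. These sets are disjoint, so $|E_r|=O(d/D)=O(g)$ for some integer $r$ between $D/3$ and $2D/3$. There is a two-sided normal surface that meets each edge of $E_r$ once and meets no other edge. It consists of $O(g)$ triangles and squares, and it crosses a shortest edge path from $x$ to $y$ exactly once. Let $S$ be the component that crosses this path. It remains to show that $S$ does not separate.

Let $K$ be the union of the $O(g)$ tetrahedra that meet $S$. Its 1-skeleton is connected, of diameter $O(g)$. Its vertices are at distance $r$ or $r+1$ from $x$, and hence at distance at least $D/3-1$ from both $x$ and $y$. Since $C$ is large, $D$ is a large multiple of $g$. So any translate of $K$ that contains $x$ or $y$ is disjoint from $K$.

Suppose that $S$ separates, and let $U$ be a side of least volume. Then $U$ contains $x$ or $y$, and so some translate $hS$ lies in the interior of $U$. One side of $hS$ contains the connected set $N-U$. The other side therefore has strictly smaller volume than $U$. But it is a translate of a side of $S$, which is a contradiction. $\square$

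This proves Theorem 2(1).

*Proof of Theorem 2(2).* Let $S$ and $K$ be as above. There are $O(gk)=O(g^2)$ elements $h\in G$ for which an edge of $hK$ meets $F$, and this is fewer than $d/3$. By Lemma 10, there is therefore a translate of $K$ with its 1-skeleton in the interior of $H$, and another with its 1-skeleton in the interior of $H'$. Let $L$ and $L'$ be the 2-skeleta of these two translates.

The surface $F$ meets $L\cup L'$ in disjoint simple closed curves, each bounding a disc in the interior of a triangle. Suppose that $F$ is strongly irreducible. By Theorem 5, each of these curves bounds a disc in $H$ or $H'$. The essential ones are disjoint, so they all do so on the same side. By symmetry, we may assume that every curve bounds a disc in $H$.

In each triangle of $L$, replace the discs bounded by the outermost curves with discs in $H$. Since $\pi_2N=0$, this homotopes $L$ into $H$. As $H_2(H)=0$, the map $H_2(L)\to H_2(N)$ is zero. But its image contains the class of a translate of $S$, which is non-zero. $\square$

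Part (3) rests on the following lemma, which we prove last.

**Lemma 12.** *Let $S$ be a connected non-separating incompressible surface of genus $b$ in $N$. Either $S$ is a fibre of a fibration of $N$ over the circle, or $R(S)$ has diameter $O(b)$.*

*Proof of Theorem 2(3).* We may take $g$ to be the Heegaard genus of $N$. Compress the surface of Proposition 11 as far as possible, keeping a non-separating component at each step. This gives a connected non-separating incompressible surface $S$ of genus $O(g)$. If $N$ does not fibre, then $R(S)$ has diameter $O(g)$, by Lemma 12.

Distances between vertices in $X$ and in $N$ agree up to a factor depending only on $M$. So, by Proposition 11, $N$ contains a minimising geodesic whose length is at least of order $d/g$. Every point of $N$ is within a bounded distance of a translate of $R(S)$. Spacing points along the geodesic at a suitable multiple of $g$, we obtain $n$ disjoint translates $h_iR(S)=R(h_iS)$, where $d=O(ng^2)$.

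No two of the surfaces $h_iS$ share a curve. By Corollary 7, $n<6g^2$, and so $d=O(g^4)$. $\square$

*Proof of Lemma 12.* Let $P=\pi_1S$, and let $q\colon\hat N\to N$ be the corresponding cover. The surface $S$ lifts to a surface $\hat S$ whose inclusion in $\hat N$ is a homotopy equivalence. So $\hat S$ generates $H_2(\hat N)\cong\mathbb Z$, and it separates $\hat N$ into two unbounded sides. We will use the following observation twice.

$(*)$ *Let $Y_0$ and $Y_1$ be disjoint compact path-connected subsets of $\hat N$, each carrying a non-zero class in $H_2(\hat N)$. If an arc joins them and has its interior in a component $\Omega$ of $\hat N-(Y_0\cup Y_1)$, then $\Omega$ is bounded.*

Indeed, a proper line running from infinity on one side of $\hat S$ to infinity on the other has intersection number $\pm1$ with $\hat S$. So it must meet both $Y_0$ and $Y_1$. If $\Omega$ were unbounded, it would contain a ray from the arc to infinity on one side. Come in from infinity on the other side until first meeting $Y_0\cup Y_1$, say in $Y_0$. Then continue through $Y_0$, along the arc and out along the ray. This line misses $Y_1$, a contradiction.

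Now use Lemma 8 to choose $\delta=O(b)$ such that $S$ can be homotoped to within distance $\delta$ of any point of $R(S)$. We also take $\delta\ge3\operatorname{diam}(M)+1$. Suppose that $x_0,x_1\in R(S)$ are at distance at least $10\delta$. We will show that $S$ is a fibre.

Let $f_0,f_1\colon S\to N$ be the resulting maps near $x_0$ and $x_1$. Lift the homotopies to $\hat N$, and let $Y_0$ and $Y_1$ be the images of the lifted maps. Join these by an arc whose interior misses both. This arc contains a point $\hat z$ whose image $z\in N$ is at distance $5\delta$ from $x_0$, and hence at distance at least $5\delta$ from $x_1$. By $(*)$, the component $\Omega$ containing $\hat z$ is bounded.

*We claim that every conjugate of $P$ in $\pi_1M$ is commensurable with $P$.* In the universal cover, let $\Pi$ be the inverse image of $Y_0$. It is connected and $P$-invariant. Choose a point $o\in\Pi$ and a lift $\tilde z$ of $\hat z$. Consider any $a\in\pi_1M$ with $\operatorname{dist}(ao,\tilde z)\le\delta$.

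Because $N\to M$ is regular, $a\Pi$ projects in $N$ to a translate of $f_0(S)$, which has diameter at most $2\delta$. So the connected set $a\Pi\cup[ao,\tilde z]$ projects to within $3\delta$ of $z$, and this projection misses $f_0(S)\cup f_1(S)$. Its image in $\hat N$ therefore misses $Y_0\cup Y_1$, and so lies in $\Omega$.

In particular, the orbit of $ao$ under $aPa^{-1}$ has bounded image in $\hat N$. This image lies in a fibre of $\hat N\to M$, and so it is finite. Thus $P\cap aPa^{-1}$ has finite index in $aPa^{-1}$. Being a closed surface group, it has finite index in $P$ too. So $a$ lies in the commensurator of $P$.

These elements $a$ generate $\pi_1M$. For they include some $a_0$ with $\operatorname{dist}(a_0o,\tilde z)\le\operatorname{diam}(M)$. They then include $a_0s$ for every $s$ that moves $o$ by at most $2\operatorname{diam}(M)+1$, and such elements $s$ form a generating set. This proves the claim.

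By the claim, every component of $q^{-1}(S)$ is a closed surface whose fundamental group has finite index in $P$. Each is therefore non-zero in $H_2(\hat N)$. Let $W$ be $N$ cut along $S$. Cut $\hat N$ along $q^{-1}(S)$, and let $\hat W$ be a piece adjacent to $\hat S$. This is a cover of $W$, with fundamental group $P$.

Since $S$ is non-separating, $W$ has two boundary components. So $\hat W$ has a boundary component other than $\hat S$. Applying $(*)$ to this component and $\hat S$, we see that $\hat W$ is compact. Hence $P$ has finite index in $\pi_1W$. By Theorem 9, $W$ is $S\times I$, and so $S$ is a fibre. $\square$
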